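\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Potential Energy of Entire Ginzburg--Landau Solutions]
{Potential Energy of Entire Ginzburg--Landau Solutions without a Prescribed Limit at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

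\begin{abstract}
We prove that a smooth solution $u\colon\R^2\to\C$ of $-\Delta u=u(1-|u|^2)$ has finite potential energy if and only if
\[
 \liminf_{|x|\to\infty}|u(x)|>0\qquad\text{and}\qquad\sup_{\R^2}|u|=1.
\]
This strengthens the recent solutions of Brezis' Open Problem 2.5, which assume that $|u|\to1$ at infinity. In every dimension $N\geq2$, we show that the potential energy in $B_R$ is $O(R^{N-2})$ if and only if it is $o(R^N)$ along a sequence of radii and some sublevel set $\{|u|<m\}$ has volume $O(R^{N-2})$ in $B_R$. If this volume is moreover $o(R^{N-2})$, then $u$ is constant. In particular, for $N\geq3$ every solution with $|u|\to1$ is constant. We also prove that a solution with $\liminf_{|x|\to\infty}|u|^2>2/3$ has finite potential energy relative to a plane wave, and that $2/3$ cannot be lowered. The proofs rest on a large-scale regularity theorem that needs no pointwise smallness of the phase gradient and, in the plane, on quasiconformal distortion estimates.
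\end{abstract}

\maketitle

\section{Introduction}

In the Ginzburg--Landau model, the state of a superconductor or superfluid is a complex function, and vortices are the places where it vanishes. Without a magnetic field, the energy of a state $v$ on $\mathcal O\subset\R^N$ is
\[
 \int_{\mathcal O}\Bigl(\frac12|\nabla v|^2+\frac1{4\varepsilon^2}(1-|v|^2)^2\Bigr)\dd x .
\]
The limit $\varepsilon\to0$ was analyzed by Bethuel, Brezis, and H\'elein \cite{BBH} in the plane. In higher dimensions, where the vortices concentrate in codimension two, it was analyzed by Lin and Rivi\`ere \cite{LR} and by Bethuel, Brezis, and Orlandi \cite{BBO}. Magnifying critical points by the factor $1/\varepsilon$ produces solutions of
\begin{equation}\label{eq:GL}
 -\Delta u=u(1-|u|^2)\quad\text{in }\R^N,\qquad u\in C^\infty(\R^N;\C).
\end{equation}
We always take $N\geq2$. We write $e(u):=\frac12|\nabla u|^2+\frac14(1-|u|^2)^2$ and
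\[
 \Pc(R):=\int_{B_R}(1-|u|^2)^2\dd x,\qquad \Ec(R):=\int_{B_R}e(u)\dd x,
\]
and we call $\Pc(\infty)$ the potential energy of $u$.

For $N=2$, Brezis, Merle, and Rivi\`ere \cite{BMR} showed that a solution with finite potential energy satisfies
\begin{equation}\label{eq:limit}
 |u(x)|\to1\qquad\text{as }|x|\to\infty,
\end{equation}
and that $\Pc(\infty)=2\pi d^2$, where $d$ is its degree at infinity. Shafrir \cite{Shafrir} described the far field of these solutions, Mironescu \cite{Mironescu} classified those with $d=\pm1$, and Sandier \cite{Sandier} proved that all local minimizers are among them. Whether \eqref{eq:limit} in turn implies $\Pc(\infty)<\infty$ was asked in \cite[Problem~2]{BMR} and \cite[Open Problem~2.5]{BrezisProblems}. Chen, Wei, Yan, and Yang \cite[Theorem~1.1]{CWYY} proved that it does, and Lin, Yang, Yang, Yuan, and Zhang \cite{LYYYZ} gave a second proof. Since then, Chen, Liu, Wei, and Yang \cite{CLWY} have found a nonradial solution satisfying \eqref{eq:limit}, and Liu and Zhao \cite{LZ} have classified the stable ones.

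For $N\geq3$, Farina proved that solutions with finite potential energy are constant \cite{FarinaTwo,FarinaLiouville}. Under \eqref{eq:limit}, he reached the same conclusion for local minimizers in dimensions three and four \cite{FarinaClass}. Pigati and Stern \cite[Corollary~1.9]{PS} obtained a sharp Liouville theorem in terms of the growth of the full energy $\Ec(R)$.

The proofs in \cite{CWYY,LYYYZ} use \eqref{eq:limit} to make the phase gradient uniformly small outside a disk, so that the Jacobi form is coercive there. They also use the conformal invariance of the planar Dirichlet integral. This leaves two questions: how much of \eqref{eq:limit} is needed, and what is the corresponding theorem in $\R^N$? Our first result says that if $|u|$ stays away from zero at infinity, then convergence to $1$ along a single sequence of points is enough.

\begin{theorem}\label{thm:plane}
Let $N=2$ and let $u$ solve \eqref{eq:GL}. Then $\int_{\R^2}(1-|u|^2)^2\dd x<\infty$ if and only if
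\begin{equation}\label{eq:one-point}
 \liminf_{|x|\to\infty}|u(x)|>0\qquad\text{and}\qquad\sup_{\R^2}|u|=1 .
\end{equation}
\end{theorem}

Thus \eqref{eq:one-point} can serve as the hypothesis at infinity in the quantization and classification theorems of \cite{BMR,Mironescu,LZ}.

In $\R^N$ a vortex has codimension two, so the natural counterpart of finite potential energy is the bound $\Pc(R)=O(R^{N-2})$. The next theorem characterizes it. The zero set of $u$ is allowed to be unbounded.

\begin{theorem}\label{thm:growth}
Let $u$ solve \eqref{eq:GL}, let $0<m<1$, and suppose that
\begin{equation}\label{eq:growth-hyp}
 \Lambda:=\limsup_{R\to\infty}\frac{|\{|u|<m\}\cap B_R|}{R^{N-2}}<\infty,
 \qquad
 \liminf_{R\to\infty}\frac{\Pc(R)}{R^N}=0 .
\end{equation}
Then
\begin{equation}\label{eq:growth-concl}
 \Pc(R)=O(R^{N-2}),\qquad
 \limsup_{R\to\infty}\frac{\Ec(R)}{R^{N-2}\log R}\leq C(N,m)\,\Lambda^2 .
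\end{equation}
If moreover $\Lambda$ is smaller than a positive constant depending only on $N$ and $m$, then $u$ is a constant of modulus one.
\end{theorem}

Conversely, $\Pc(R)=O(R^{N-2})$ implies \eqref{eq:growth-hyp}, because $|\{|u|<m\}\cap B_R|\leq(1-m^2)^{-2}\Pc(R)$. The case $\Lambda=0$ gives the following statement, which contains the results of \cite{FarinaTwo,FarinaLiouville,FarinaClass} quoted above.

\begin{corollary}\label{cor:liouville}
Let $N\geq3$ and let $u$ solve \eqref{eq:GL}. If $|u|\to1$ at infinity, or if $\Pc(R)=o(R^{N-2})$, then $u$ is constant.
\end{corollary}

If nothing forces $|u|$ to approach $1$, one has to allow for the plane waves $\sqrt{1-|a|^2}\,e^{i(a\cdot x+\alpha)}$, where $a\in\R^N$ and $|a|<1$. They are linearly stable when $|a|^2<1/3$, that is, when their squared modulus exceeds $2/3$. This is the Eckhaus criterion; see \cite{AK}. The same number turns out to be a threshold for arbitrary solutions.

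\begin{theorem}\label{thm:wave}
For every $m\in(0,1)$ there is $\delta(m)>0$ with the following property. Let $u$ solve \eqref{eq:GL}, and assume one of the conditions
\begin{enumerate}
\item[(a)] $\liminf_{|x|\to\infty}|u|^2>2/3$;
\item[(b)] $N=2$, $\liminf_{|x|\to\infty}|u|>m$, and $\limsup_{|x|\to\infty}|u|>1-\delta(m)$.
\end{enumerate}
Then there is $a\in\R^N$ with $|a|^2<1/3$ such that $|u|^2\to1-|a|^2$ at infinity and
\begin{equation}\label{eq:wave-concl}
 \int_{\R^N}\bigl(1-|a|^2-|u|^2\bigr)^2\dd x<\infty .
\end{equation}
Moreover, $\nabla(e^{-ia\cdot x}u)\in L^2(\R^N)$ if $N\geq3$ or $a\neq0$. If $\inf_{\R^N}|u|^2>2/3$, then $u$ is a plane wave.
\end{theorem}

As a consequence, the theorem of \cite{CWYY,LYYYZ} extends to Gross--Pitaevskii traveling waves of every subsonic speed, in every dimension. Their theorem is the case $N=2$, $c=0$ below.

\begin{corollary}\label{cor:GP}
Let $|c|<\sqrt2$, and let $v\in C^\infty(\R^N;\C)$ solve $ic\,\partial_1v+\Delta v+v(1-|v|^2)=0$ with $|v|\to1$ at infinity. Then $\int_{\R^N}(1-|v|^2)^2\dd x<\infty$.
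\end{corollary}

\noindent{\bf Remark}: Neither condition in \eqref{eq:one-point} or in \eqref{eq:growth-hyp} can be dropped, and the exponent $N-2$ and the constant $2/3$ are optimal; see Remark~\ref{rem:sharp}. We do not decide whether \eqref{eq:one-point} forces $u$ to be constant when $N\geq3$, whether its first condition can be weakened to compactness of the zero set, or what happens in the case of equality in (a).
\medskip

The main difficulty is that our hypotheses allow large regions in which the phase gradient $k$ is not small and the Jacobi form is not positive. We therefore do not differentiate the equation. We compare $u$ directly with a plane wave of slope $a$, by adding a multiple of the amplitude equation to the phase equation. This gives a Caccioppoli inequality that requires only a lower bound on the modulus and a bound on $|a|$. A compactness iteration in the style of Avellaneda and Lin \cite{AL} then carries closeness to a plane wave from large balls to smaller ones. The underlying macroscopic equation is the subsonic flow equation $\Div((1-|k|^2)k)=0$, which is also central in \cite{CWYY}.

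The error in the iteration is essentially the $L^2$ distance from $k$ to the space of gradients. As in \cite{LR,BBO}, we estimate it through a Hodge decomposition of a truncated current. The vorticity need not be small here, so we treat separately the set where it is concentrated. The monotonicity formula shows that this set carries a small fraction of the energy, and Hedberg's pointwise argument \cite{Hedberg} applies outside it. This proves Theorem~\ref{thm:growth}.

For Theorem~\ref{thm:plane}, information has to travel in the opposite direction, from one point to a large disk. We use the classical fact that a solution of a planar divergence-form equation and its stream function form a quasiregular map; see \cite{AN,AIM}. If the mean energy does not tend to zero along any sequence of disks, this map has no branch points near infinity. A length--area estimate then limits how fast $k$ can decay toward a point, and this contradicts the iteration at any point where $|u|$ is very close to $1$.

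Section~\ref{sec:phase} proves the large-scale theorem for an abstract amplitude--phase system. Section~\ref{sec:GL} applies it to \eqref{eq:GL} and proves the results above.

\bigskip
\noindent\textbf{Notation}: We write $B_r(x)$ for an open ball, $B_r:=B_r(0)$, $|E|$ for Lebesgue measure, and $\fint$ for an average. In the plane, $y^\perp:=(-y_2,y_1)$. The values of the positive constants $c$ and $C$ may differ between occurrences.

\section{A large-scale phase theorem}\label{sec:phase}

Fix $b\in(0,1)$ and $M\geq1$. A \emph{phase system} consists of a positive function $\rho\in C^\infty(\R^N)$, a field $k\in C^\infty(\R^N;\R^N)$, and a measurable set $S$ such that
\begin{equation}\label{eq:system}
 b\leq\rho^2\leq1,\qquad \Div(\rho^2k)=0,\qquad
 \frac{\Delta\rho}{\rho}=|k|^2+\rho^2-1+f,\quad |f|\leq M\one_S .
\end{equation}
The field $k$ need not be curl-free. In this section, constants depend only on $N$, $b$, and $M$.

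For $a\in\R^N$ with $|a|<1$, set $A(a):=(1-|a|^2)a$ and
\[
 \xi:=k-a,\qquad \eta:=\rho^2-1+|a|^2,\qquad e_a:=|\xi|^2+\eta^2+|\nabla\rho|^2 .
\]
Then $|\eta|\leq1$ and $\rho^2k-A(a)=\rho^2\xi+\eta a$, and \eqref{eq:system} becomes
\begin{equation}\label{eq:relative}
 \Div(\rho^2\xi+\eta a)=0,\qquad
 \frac{\Delta\rho}{\rho}=\eta+2a\cdot\xi+|\xi|^2+f .
\end{equation}
For a ball $B$, define the excess and the defect by
\[
 \Xc(B,a):=\Bigl(\fint_Be_a\Bigr)^{1/2},\qquad
 \Dc(B):=\Bigl(\fint_B\one_S+\min_{\varphi\in H^1(B)}\fint_B|k-\nabla\varphi|^2\Bigr)^{1/2}.
\]
On passing to a smaller ball $B'\subset B$, both increase at most by the factor $(|B|/|B'|)^{1/2}$. The triangle inequality gives
\begin{equation}\label{eq:triangle}
 |\Xc(B,a)-\Xc(B,a')|\leq3|a-a'|,\qquad |a-a'|\leq\Xc(B,a)+\Xc(B,a').
\end{equation}
Finally, define numbers $\kappa_0<\kappa<1/\sqrt3$ by
\[
 \begin{cases}
 \kappa_0:=0,\quad\kappa:=b/4&\text{if }b\leq2/3,\\
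 \kappa_0:=\sqrt{1-b},\quad\kappa:=\frac12\bigl(\kappa_0+1/\sqrt3\bigr)&\text{if }b>2/3,
 \end{cases}
\]
and put $\kappa_1:=(\kappa_0+\kappa)/2$.

\begin{theorem}\label{thm:phase}
There are $\varepsilon_0>0$ and $C$ with the following property. Suppose that a phase system satisfies
\[
 \int_1^\infty\Dc(B_s)\frac{\dd s}s<\infty,\qquad
 \liminf_{R\to\infty}\Xc(B_R,a_0)<\varepsilon_0\quad\text{for some }|a_0|\leq\kappa_0 .
\]
Then there is $a\in\R^N$ with $|a|\leq\kappa$ such that, for all large $R$,
\begin{equation}\label{eq:phase-concl}
 \Xc(B_R,a)\leq C\int_R^\infty\Dc(B_s)\frac{\dd s}s .
\end{equation}
\end{theorem}

We begin with the Caccioppoli inequality.

\begin{lemma}\label{lem:cacc}
If $|a|\leq\kappa$ and $\varphi\in H^1(B_r(x))$, then
\begin{equation}\label{eq:cacc}
 \Xc(B_{r/2}(x),a)^2\leq C\fint_{B_r(x)}\Bigl(\frac{\varphi^2+\eta^2}{r^2}+|\xi-\nabla\varphi|^2+\one_S\Bigr).
\end{equation}
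In particular,
\begin{equation}\label{eq:cacc0}
 \Xc(B_{r/2}(x),0)^2\leq C\fint_{B_r(x)}\bigl(|k|^2+\one_S\bigr)+Cr^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty(B_r(x);[0,1])$ with $\zeta=1$ on $B_{r/2}(x)$ and $|\nabla\zeta|\leq C/r$. Let $Y:=\rho^2\xi+\eta a$, so that $|Y|\leq|\xi|+|\eta|$. Test the two equations in \eqref{eq:relative} with $\zeta^2\varphi$ and $\zeta^2\eta$, respectively. Since $\nabla(\eta/\rho)=(1+(1-|a|^2)\rho^{-2})\nabla\rho$, we obtain
\begin{align*}
 \int\zeta^2Y\cdot\xi&=\int\zeta^2Y\cdot(\xi-\nabla\varphi)-2\int\zeta\varphi\,Y\cdot\nabla\zeta,\\
 \int\zeta^2\bigl(\eta^2+2\eta\,a\cdot\xi+\eta|\xi|^2+|\nabla\rho|^2\bigr)
 &\leq-\int\zeta^2\eta f-2\int\zeta\frac\eta\rho\,\nabla\rho\cdot\nabla\zeta .
\end{align*}
Add $t>0$ times the second line to the first. The left side becomes $\int\zeta^2(\mathcal Q+t|\nabla\rho|^2)$, where
\[
 \mathcal Q:=(\rho^2+t\eta)|\xi|^2+(1+2t)\eta\,a\cdot\xi+t\eta^2 .
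\]
If $b\leq2/3$, take $t=b/2$. Then $\rho^2+t\eta\geq b/2$ and $(1+2t)|a|\leq b/2$, so $\mathcal Q\geq\frac b4(|\xi|^2+\eta^2)$. If $b>2/3$, take $t=1/2$. Completing the square gives
\[
 \mathcal Q\geq\tfrac12(\eta+2a\cdot\xi)^2+\tfrac12\bigl(3\rho^2-1-3|a|^2\bigr)|\xi|^2,
\]
and $3\rho^2-1-3|a|^2\geq3b-2>0$. In both cases $\mathcal Q+t|\nabla\rho|^2\geq c\,e_a$. Young's inequality, applied to the four terms on the right, yields \eqref{eq:cacc}. The choice $a=0$, $\varphi=0$ gives \eqref{eq:cacc0}.
\end{proof}

\begin{lemma}\label{lem:improve}
There are $\theta\in(0,\frac14)$, $\varepsilon_*>0$, $R_*\geq1$, and $C_*\geq1$ such that the following holds. If $r\geq R_*$, $|a|\leq\kappa_1$, and $\varepsilon:=\Xc(B_r(x),a)\leq\varepsilon_*$, then there is $a'$ with $|a'|\leq\kappa$ and
\[
 |a'-a|\leq C_*\varepsilon,\qquad
 \Xc(B_{\theta r}(x),a')\leq\tfrac12\varepsilon+C_*\Dc(B_r(x)).
\]
\end{lemma}

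\begin{proof}
We may assume that $x=0$ and $\varepsilon>0$. For $|a|\leq\kappa$, the constant matrix $DA(a)=(1-|a|^2)I-2a\otimes a$ has its eigenvalues in $[1-3\kappa^2,1]$. Hence there is $C_1\geq1$ such that every solution of $\Div(DA(a)\nabla v)=0$ in $B_1$ with $\fint_{B_1}|\nabla v|^2\leq1$ satisfies
\begin{equation}\label{eq:linear}
 |\nabla v(0)|\leq C_1,\qquad |v(y)-v(0)-\nabla v(0)\cdot y|\leq C_1|y|^2\quad\text{in }B_{1/2}.
\end{equation}
We claim that, for suitable $\theta$ and $\varepsilon_*$ and for $R_*:=1/\varepsilon_*$, the additional assumption $\Dc(B_r)\leq\varepsilon_*\varepsilon$ yields $a'$ with $|a'|\leq\kappa$, $|a'-a|\leq C_1\varepsilon$, and $\Xc(B_{\theta r},a')\leq\varepsilon/2$. This suffices, because in the remaining case $\Xc(B_{\theta r},a)\leq\theta^{-N/2}\varepsilon_*^{-1}\Dc(B_r)$ and we can take $a'=a$.

Fix $\theta\in(0,\frac14)$, and suppose that the claim fails for every $\varepsilon_*$. Then there are counterexamples $(\rho_n,k_n,S_n)$ with $r_n\to\infty$, $a_n\to a$, $\varepsilon_n\to0$, and $\Dc(B_{r_n})=o(\varepsilon_n)$. Choose $\varphi_n\in H^1(B_{r_n})$ of mean zero with $\fint_{B_{r_n}}|k_n-a_n-\nabla\varphi_n|^2=o(\varepsilon_n^2)$. For $y\in B_1$, set
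\begin{gather*}
 v_n(y):=\frac{\varphi_n(r_ny)}{\varepsilon_nr_n},\qquad
 \xi_n(y):=\frac{k_n(r_ny)-a_n}{\varepsilon_n},\\
 \eta_n(y):=\frac{\rho_n(r_ny)^2-1+|a_n|^2}{\varepsilon_n},\qquad
 p_n(y):=\frac{(\nabla\rho_n)(r_ny)}{\varepsilon_n\rho_n(r_ny)} .
\end{gather*}
The last three sequences are bounded in $L^2(B_1)$, and $\xi_n-\nabla v_n\to0$ in $L^2(B_1)$. Along a subsequence, $v_n\to v$ strongly in $L^2$, while $\xi_n\rightharpoonup\nabla v$ and $\eta_n\rightharpoonup\eta_\infty$ weakly in $L^2$. Also $\fint_{B_1}|\nabla v|^2\leq1$. The equations \eqref{eq:relative} read
\begin{gather*}
 \Div\bigl((1-|a_n|^2)\xi_n+\eta_na_n+\varepsilon_n\eta_n\xi_n\bigr)=0,\\
 \eta_n+2a_n\cdot\xi_n=r_n^{-1}\Div p_n+\varepsilon_n\bigl(|p_n|^2-|\xi_n|^2\bigr)-\varepsilon_n^{-1}f_n(r_n\,\cdot).
\end{gather*}
The quadratic terms tend to zero in $L^1(B_1)$. So does the last term, because $\fint_{B_{r_n}}\one_{S_n}=o(\varepsilon_n^2)$. Passing to the limit in distributions, we find $\eta_\infty=-2a\cdot\nabla v$ and then $\Div(DA(a)\nabla v)=0$. Thus \eqref{eq:linear} holds.

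Put $a_n':=a_n+\varepsilon_n\nabla v(0)$, so that $|a_n'|\leq\kappa$ for large $n$. Apply \eqref{eq:cacc} on $B_{2\theta r_n}$ with slope $a_n'$ and
\[
 \varphi(x):=\varphi_n(x)-\varepsilon_n\bigl(r_nv(0)+\nabla v(0)\cdot x\bigr).
\]
The term containing $\eta^2$ is $O(\varepsilon_n^2r_n^{-2})$, and the last two terms are $o(\varepsilon_n^2)$. Therefore
\[
 \limsup_{n\to\infty}\frac{\Xc(B_{\theta r_n},a_n')^2}{\varepsilon_n^2}
 \leq\frac C{\theta^2}\fint_{B_{2\theta}}|v-v(0)-\nabla v(0)\cdot y|^2\leq C_2\theta^2,
\]
where $C_2$ depends only on $N$, $b$, and $M$. This is a contradiction if $\theta$ was chosen with $C_2\theta^2<1/4$.
\end{proof}

\begin{lemma}\label{lem:iterate}
There is $\varepsilon_1\in(0,1)$ with the following property. Let $B^i:=B_{\theta^ir}(x)$, let $n\geq1$ satisfy $\theta^{n-1}r\geq R_*$, let $|a_0|\leq\kappa_0$, and suppose that
\[
 \Xc(B^0,a_0)+\sum_{i=0}^{n-1}\Dc(B^i)\leq\varepsilon_1 .
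\]
Then there are $a_1,\dots,a_n$ with $|a_i|\leq\kappa_1$ such that the numbers $X_i:=\Xc(B^i,a_i)$ satisfy $\sum_{i=0}^nX_i\leq2C_*\varepsilon_1$ and
\begin{equation}\label{eq:iterate}
 X_{i+1}\leq\tfrac12X_i+C_*\Dc(B^i),\qquad|a_{i+1}-a_i|\leq C_*X_i\qquad(0\leq i<n).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $a_0,\dots,a_j$ have been found. Summing \eqref{eq:iterate} over $i<j$ gives $\sum_{i\leq j}X_i\leq2C_*\varepsilon_1$ and $|a_j-a_0|\leq2C_*^2\varepsilon_1$. If $2C_*^2\varepsilon_1\leq\min\{\varepsilon_*,\kappa_1-\kappa_0\}$, then $X_j\leq\varepsilon_*$ and $|a_j|\leq\kappa_1$. For $j<n$, Lemma~\ref{lem:improve} now provides $a_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Let $r_l:=\theta^{-l}$ and $d_l:=\Dc(B_{r_l})$. Then $d_l\leq C\int_{r_l}^{r_{l+1}}\Dc(B_s)\dd s/s$. Fix $l_0\geq1$ with $r_{l_0}\geq R_*$ and $\sum_{l\geq l_0}d_l\leq\varepsilon_1/2$. With $\varepsilon_0:=\theta^{N/2}\varepsilon_1/2$, the hypothesis gives $\Xc(B_{r_n},a_0)\leq\varepsilon_1/2$ for infinitely many $n$.

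For each such $n>l_0$, apply Lemma~\ref{lem:iterate} from the radius $r_n$ down to $r_{l_0}$. Let $n\to\infty$ along a diagonal subsequence for which the slope attached to each radius $r_l$ converges. We obtain slopes $\hat a_l$, $l\geq l_0$, with $|\hat a_l|\leq\kappa_1$, such that the numbers $\hat X_l:=\Xc(B_{r_l},\hat a_l)$ are summable and
\[
 \hat X_l\leq\tfrac12\hat X_{l+1}+C_*d_{l+1},\qquad|\hat a_l-\hat a_{l+1}|\leq C_*\hat X_{l+1}.
\]
Summation gives $\sum_{i\geq l}\hat X_i\leq2C_*\sum_{i>l}d_i$. Hence $\hat a_l$ converges to some $a$, and $\Xc(B_{r_l},a)\leq C\sum_{i>l}d_i$ by \eqref{eq:triangle}. This implies \eqref{eq:phase-concl} for $r_{l-1}<R\leq r_l$.
\end{proof}

When $b>2/3$ and the errors vanish at infinity, the smallness hypothesis of Theorem~\ref{thm:phase} holds automatically.

\begin{proposition}\label{prop:blowdown}
Let $b>2/3$. Suppose that $S$ is bounded and that $k=\nabla\phi+g$, where $\phi$ is Lipschitz and $g$ is bounded and tends to zero at infinity. Then $\liminf_{R\to\infty}\Xc(B_R,a_0)=0$ for some $|a_0|\leq\kappa_0$.
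\end{proposition}

\begin{proof}
Choose $R_n\to\infty$ such that $R_n^{-1}\phi(R_n\,\cdot)\to\Phi$ locally uniformly and $(\rho^2k)(R_n\,\cdot)\to J$ weakly-$*$ in $L^\infty$. Then $\Phi$ is Lipschitz, $\Div J=0$, and $k(R_n\,\cdot)\to\nabla\Phi$ weakly-$*$.

The function $s(1-s^2)$ decreases on $[\sqrt b,1]$. Hence, outside $S$,
\[
 \sqrt b\,|k|^2\leq\rho|k|^2=\Delta\rho+\rho(1-\rho^2)\leq\Delta\rho+\sqrt b\,(1-b),
\]
and on $S$ the same bound holds with $M$ added. Since $\rho$ is bounded, $(\Delta\rho)(R_n\,\cdot)\to0$ in distributions. Weak lower semicontinuity gives $|\nabla\Phi|^2\leq1-b=\kappa_0^2$, so $\Phi$ is $\kappa_0$-Lipschitz.

Let $y\in\R^N$, $r>0$, and $|a|\leq\kappa_0$. Applying \eqref{eq:cacc} with $\varphi(x)=\phi(x)-\phi(R_ny)-a\cdot(x-R_ny)$, we get
\begin{equation}\label{eq:limit-cacc}
 \limsup_{n\to\infty}\Xc\bigl(B_{rR_n/2}(R_ny),a\bigr)^2
 \leq\frac C{r^2}\fint_{B_r(y)}|\Phi(z)-\Phi(y)-a\cdot(z-y)|^2\dd z .
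\end{equation}
Because $|\rho^2k-A(a)|^2\leq2e_a$, twice the right side also bounds $\fint_{B_{r/2}(y)}|J-A(a)|^2$. At a Lebesgue point $y$ of $J$ where $\Phi$ is differentiable, take $a=\nabla\Phi(y)$ and let $r\to0$. This shows that $J=A(\nabla\Phi)$ almost everywhere, and so $\Div A(\nabla\Phi)=0$ in $\R^N$.

The matrix $DA$ is uniformly positive on the convex set $\{|p|\leq\kappa_0\}$. Thus, for each $z$, the bounded function $\Phi(\cdot+z)-\Phi$ solves a uniformly elliptic linear equation in divergence form. By Moser's Liouville theorem \cite{Moser} it is constant. Hence $\Phi$ is affine, and \eqref{eq:limit-cacc} with $y=0$ and $a=a_0:=\nabla\Phi$ completes the proof.
\end{proof}

\section{The Ginzburg--Landau equation}\label{sec:GL}

\subsection{Pointwise bounds and the truncated phase}

Let $u$ solve \eqref{eq:GL}, and put $h:=1-|u|^2$. Then
\begin{equation}\label{eq:h}
 -\Delta h+2|u|^2h=2|\nabla u|^2 .
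\end{equation}
We recall some standard consequences. The function $(|u|^2-1)_+$ is a subsolution of $\Delta v=2v^2$ on $\R^N$, so it vanishes by the Keller--Osserman bound \cite{Brezis84}. Thus $|u|\leq1$, and interior estimates bound each derivative of $u$ by a constant independent of $u$. If $|u|=1$ at some point, then \eqref{eq:h} and the strong maximum principle show that $u$ is constant.

The tensor $T_{ij}:=\operatorname{Re}(\partial_i\bar u\,\partial_ju)-e(u)\delta_{ij}$ is divergence-free. Testing this identity with the radial field gives the monotonicity formula
\begin{equation}\label{eq:mono}
 \Theta(x,r):=r^{2-N}\int_{B_r(x)}e(u),\qquad
 \partial_r\Theta(x,r)\geq\tfrac12r^{1-N}\int_{B_r(x)}h^2 .
\end{equation}
Write $\Theta(R):=\Theta(0,R)$. When $N=2$, we get $\int_1^R\Pc(r)\dd r/r\leq2\Ec(R)$. Since $\Pc$ is nondecreasing,
\begin{equation}\label{eq:log-finite}
 N=2\quad\text{and}\quad\Ec(R)=O(\log R)\qquad\Longrightarrow\qquad\Pc(\infty)<\infty .
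\end{equation}

Given $m\in(0,1)$ and $b\in(0,m^2)$, fix a smooth nondecreasing function $\beta\colon[0,1]\to[b,1]$ with $\beta(s)=s$ for $s\geq m^2$. Define on all of $\R^N$
\begin{equation}\label{eq:truncation}
 S:=\{|u|<m\},\qquad\rho:=\beta(|u|^2)^{1/2},\qquad k:=\rho^{-2}\operatorname{Im}(\bar u\nabla u).
\end{equation}
We take $b=m^2/2$ unless another choice is stated. From now on, $c$ and $C$ depend only on $N$, $m$, and $b$. Constants implicit in $O(\cdot)$, and the meaning of ``large'', may depend on $u$.

\begin{lemma}\label{lem:truncation}
The triple \eqref{eq:truncation} is a phase system with $M=M(N,m,b)$. Moreover,
\[
 |k|\leq C,\qquad|\partial_ik_j-\partial_jk_i|\leq C\one_S,\qquad c\,e_0\leq e(u)\leq Ce_0 .
\]
\end{lemma}

\begin{proof}
We have $\Div(\rho^2k)=\operatorname{Im}(\bar u\Delta u)=0$. At a point outside $S$, the functions $\rho$ and $|u|$ agree together with all their derivatives. So do $k$ and $\nabla\phi$, where $u=|u|e^{i\phi}$ locally. At such a point $k$ is curl-free, the polar form of \eqref{eq:GL} gives $f=0$, and
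\begin{equation}\label{eq:polar-energy}
 e(u)=\tfrac12|\nabla\rho|^2+\tfrac12\rho^2|k|^2+\tfrac14(1-\rho^2)^2 .
\end{equation}
On $S$ all the quantities involved are bounded, and both $e_0$ and $4e(u)$ are at least $(1-m^2)^2$.
\end{proof}

\subsection{Estimates for the defect}

Let $Q_R:=(-R,R)^N$.

\begin{lemma}\label{lem:hodge}
On $Q_R$ one can write $k=\nabla\varphi+g$, where $\varphi\in H^1(Q_R)$ and
\[
 \int_{Q_R}g\cdot\nabla\varphi=0,\qquad
 |g(x)|\leq C\,\mathcal I(x),\qquad \mathcal I(x):=\int_{S\cap Q_R}\frac{\dd y}{|x-y|^{N-1}} .
\]
\end{lemma}

\begin{proof}
Extend the one-form $\sum k_i\dd x_i$ from $Q_R$ by repeated reflection in the faces. We obtain a bounded field $\tilde k$ of mean zero on the torus $\R^N/4R\mathbb Z^N$. Its tangential components are continuous across each face, so $\partial_i\tilde k_j-\partial_j\tilde k_i$ has no singular part. Let $G$ be the Green function of $-\Delta$ on the torus, and set
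\[
 \varphi:=-\sum_i\partial_iG*\tilde k_i,\qquad
 g_j:=-\sum_i\partial_iG*(\partial_i\tilde k_j-\partial_j\tilde k_i).
\]
Then $\tilde k=\nabla\varphi+g$ and $\Div g=0$. The two parts are orthogonal on the torus and inherit the reflection symmetries, so they are orthogonal on $Q_R$. Finally, $|\nabla G(z)|\leq C\operatorname{dist}(z,4R\mathbb Z^N)^{1-N}$, and for $x,y\in Q_R$ no reflected copy of $y$ is closer to $x$ than $y$ is. Lemma~\ref{lem:truncation} now gives the pointwise bound.
\end{proof}

\begin{proposition}\label{prop:defect}
Suppose that $L>0$ and $|S\cap Q_R|\leq LR^{N-2}$ for all large $R$. Then $\Dc(B_R)=O(R^{-1/N})$. Moreover, with $\Gamma:=5+\sqrt N$,
\begin{equation}\label{eq:defect}
 R^2\Dc(B_R)^2\leq C\tau\,\Theta(\Gamma R)+C\tau^{-2}L^2\log R
\end{equation}
for all large $R$ and all $\tau\in(0,1)$.
\end{proposition}

\begin{proof}
Write $Q:=Q_R$ and $\Sigma:=S\cap Q$. By Lemma~\ref{lem:hodge},
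\begin{equation}\label{eq:defect-g}
 \Dc(B_R)^2\leq CLR^{-2}+CR^{-N}\|g\|_{L^2(Q)}^2 .
\end{equation}
We have $\mathcal I\leq C|\Sigma|^{1/N}$ and $\int_Q\mathcal I\leq CR|\Sigma|$. Hence $\|g\|_{L^2(Q)}^2\leq CR|\Sigma|^{1+1/N}=O(R^{N-2/N})$, which proves the first assertion.

For the second, define
\[
 \mathcal M_0(x):=\sup_{r>0}\frac{|\Sigma\cap B_r(x)|}{|B_r|},\qquad
 \mathcal M_2(x):=\sup_{r>0}\frac{|\Sigma\cap B_r(x)|}{r^{N-2}},
\]
and let $Z:=\{x\in Q:\mathcal M_2(x)>L/\tau\}$. A dyadic decomposition gives $\mathcal I\leq C(s\mathcal M_0+s^{-1}\mathcal M_2)$ for every $s>0$, and so $\mathcal I^2\leq C\mathcal M_0\mathcal M_2$. Since $\mathcal M_0\leq1$, the weak $(1,1)$ maximal inequality yields, for large $R$,
\[
 \int_Q\mathcal M_0\leq\int_0^1\min\Bigl\{|Q|,\frac{CLR^{N-2}}s\Bigr\}\dd s\leq CLR^{N-2}\log R .
\]
Consequently,
\begin{equation}\label{eq:off-Z}
 \|g\|_{L^2(Q\setminus Z)}^2\leq C\tau^{-1}L^2R^{N-2}\log R .
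\end{equation}

Next we claim that
\begin{equation}\label{eq:on-Z}
 \|k\|_{L^2(Z)}^2\leq C\tau R^{N-2}\Theta(\Gamma R).
\end{equation}
If $N=2$, then $Z$ is empty. If $N\geq3$, each $x\in Z$ is the center of a ball with $|\Sigma\cap B_r(x)|>\tau^{-1}Lr^{N-2}$, and necessarily $r<R$. Vitali's lemma gives disjoint balls $B_{r_i}(x_i)$ of this kind such that the balls $B_{5r_i}(x_i)$ cover $Z$. Then $\sum r_i^{N-2}\leq\tau R^{N-2}$. By \eqref{eq:mono},
\[
 \int_{B_{5r_i}(x_i)}e(u)\leq(5r_i)^{N-2}\Theta(x_i,5R)\leq Cr_i^{N-2}\Theta(\Gamma R).
\]
Summing and using $|k|^2\leq Ce(u)$ proves \eqref{eq:on-Z}.

Orthogonality gives
\[
 \|g\|_{L^2(Q)}^2=\int_Qg\cdot k\leq\|g\|_{L^2(Q)}\|k\|_{L^2(Z)}+\|g\|_{L^2(Q\setminus Z)}\|k\|_{L^2(Q)} .
\]
By Young's inequality,
\[
 \|g\|_{L^2(Q)}^2\leq\|k\|_{L^2(Z)}^2+\tau\|k\|_{L^2(Q)}^2+\tau^{-1}\|g\|_{L^2(Q\setminus Z)}^2 .
\]
Since $\|k\|_{L^2(Q)}^2\leq CR^{N-2}\Theta(\Gamma R)$, estimate \eqref{eq:defect} follows from \eqref{eq:defect-g}--\eqref{eq:on-Z} once $L\log R\geq1$.
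\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}

We use two published results.
\begin{enumerate}
\item[(R1)] (Bethuel, Orlandi, and Smets \cite{BOS}; see also \cite[Section~2.1]{PS}.) If $u_\varepsilon\colon B_2\to\C$ solve $-\varepsilon^2\Delta u_\varepsilon=u_\varepsilon(1-|u_\varepsilon|^2)$ and have energy $O(|\log\varepsilon|)$ as $\varepsilon\to0$, then $\varepsilon^{-2}\int_{B_1}(1-|u_\varepsilon|^2)^2=O(1)$.
\item[(R2)] (Pigati and Stern \cite[Corollary~1.9]{PS}.) Let $\omega_{N-2}$ be the volume of the unit ball of $\R^{N-2}$. A solution of \eqref{eq:GL} with $\limsup_{R\to\infty}\Theta(R)/\log R<\pi\omega_{N-2}$ is a constant of modulus one.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Fix $L>N^{(N-2)/2}\Lambda$, so that Proposition~\ref{prop:defect} applies. Testing \eqref{eq:h} with a cutoff function gives
\[
 \fint_{B_{R/2}}|\nabla u|^2\leq C\Bigl(\fint_{B_R}h^2\Bigr)^{1/2}+CR^{-2}.
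\]
Hence $\liminf_{R\to\infty}\Xc(B_R,0)=0$ by \eqref{eq:growth-hyp} and Lemma~\ref{lem:truncation}. Theorem~\ref{thm:phase} provides $a$ satisfying \eqref{eq:phase-concl}. In particular $\Xc(B_R,a)\to0$, and \eqref{eq:triangle} forces $a=0$. Thus, for large $R$,
\begin{equation}\label{eq:theta-integral}
 \Theta(R)^{1/2}\leq CR\,\Xc(B_R,0)\leq C\int_1^\infty tR\,\Dc(B_{tR})\frac{\dd t}{t^2}.
\end{equation}
The first assertion of Proposition~\ref{prop:defect} gives $\Theta(R)^{1/2}=O(R^\sigma)$ with $\sigma:=1-1/N$. Therefore
\[
 Y(R):=\sup_{s\geq1}s^{-\sigma}\Theta(sR)^{1/2}<\infty .
\]
Apply \eqref{eq:theta-integral} at the radius $sR$, insert \eqref{eq:defect}, and take the supremum over $s\geq1$. Since $\int_1^\infty t^{\sigma-2}\dd t<\infty$, we obtain, for large $R$,
\[
 Y(R)\leq C\tau^{1/2}Y(R)+C\tau^{-1}L(\log R)^{1/2}.
\]
Choose $\tau$, depending only on $N$ and $m$, so that the first term can be absorbed. Then $\Theta(R)\leq CL^2\log R$ for large $R$. Letting $L$ decrease to $N^{(N-2)/2}\Lambda$ proves the second estimate in \eqref{eq:growth-concl}.

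The first estimate follows from \eqref{eq:log-finite} if $N=2$. If $N\geq3$, it follows from (R1) applied to $u_\varepsilon(x)=u(x/\varepsilon)$ with $\varepsilon=1/R$. The last assertion follows from (R2).
\end{proof}

\subsection{The stream function in the plane}

In this subsection $N=2$, and we set
\[
 q(x,r):=\Bigl(\fint_{B_r(x)}|k|^2\Bigr)^{1/2}\leq\Xc(B_r(x),0).
\]

\begin{lemma}\label{lem:qc}
There are $c_0\in(0,\frac14)$ and $C_0\geq1$, depending only on $m$, with the following property. Suppose that $S$ is bounded and $\liminf_{R\to\infty}\Xc(B_R,0)\geq\varepsilon>0$. Then, for all large $|x|$:
\begin{enumerate}
\item[(i)] $q(x,c_0|x|)\geq\varepsilon/C_0$;
\item[(ii)] $q(x,2r)\leq C_0\,q(x,r)$ whenever $0<r\leq c_0|x|$;
\item[(iii)] if $0<r<R\leq c_0|x|$ and $\Xc(B_t(x),0)\leq\lambda\leq1$ for all $t\in[r,R]$, then
\[
 q(x,R)\leq C_0(R/r)^{C_0\lambda}\,q(x,r).
\]
\end{enumerate}
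\end{lemma}

\begin{proof}
Since $\rho^2k$ is bounded and divergence-free, there is a Lipschitz function $\psi$ on $\R^2$ with $\nabla\psi=\rho^2k^\perp$. Let $\Omega$ be the complement of a closed disk containing $S$. Locally in $\Omega$ we have $k=\nabla\phi$, and $F:=\phi+i\psi$ satisfies
\[
 2F_{\bar z}=(1-\rho^2)(k_1+ik_2),\qquad 2F_z=(1+\rho^2)(k_1-ik_2),\qquad\det DF=\rho^2|k|^2 .
\]
Put $\mu:=F_{\bar z}/F_z$ on $\Omega\cap\{k\neq0\}$ and $\mu:=0$ elsewhere. Then $(1+|\mu|)/(1-|\mu|)\leq\rho^{-2}\leq K:=1/b$.

We use the following standard facts from \cite[Chapters~3 and~5]{AIM}. There is a $K$-quasiconformal homeomorphism $\chi$ of $\C$ that fixes $0$ and $1$ and solves $\chi_{\bar z}=\mu\chi_z$. In the operator norm,
\begin{equation}\label{eq:dilatation}
 \rho^2\|D\chi\|^2\leq\det D\chi\quad\text{almost everywhere}.
\end{equation}
The change of variables formula holds for $\chi$, and $c|x|^{1/K}\leq|\chi(x)|\leq C|x|^K$ for $|x|\geq1$. There is an increasing homeomorphism $\eta_K$ of $[0,\infty)$, depending only on $K$, with
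\begin{equation}\label{eq:qs}
 \frac{|\chi(y)-\chi(x)|}{|\chi(y')-\chi(x)|}\leq\eta_K\Bigl(\frac{|y-x|}{|y'-x|}\Bigr)\qquad(y'\neq x).
\end{equation}
Finally, by Sto\"ilow factorization, $F=H\circ\chi$ locally in $\Omega$, with $H$ holomorphic.

Branches of $F$ differ by constants. Hence $H'$ is single-valued on $\chi(\Omega)$, which is a neighborhood of infinity, and
\begin{equation}\label{eq:area}
 \int_E\rho^2|k|^2=\int_{\chi(E)}|H'|^2\qquad\text{for open }E\subset\Omega .
\end{equation}
The harmonic function $\operatorname{Im}H=\psi\circ\chi^{-1}$ is $O(|w|^K)$ as $w\to\infty$, so $H'(w)=O(|w|^{K-1})$. By \eqref{eq:cacc0} and the hypothesis,
\begin{equation}\label{eq:q-lower}
 q(0,R)\geq c\varepsilon\qquad\text{for large }R .
\end{equation}
If $H'(w)=O(1/|w|)$, then \eqref{eq:area} would give $\int_{B_R}|k|^2=O(\log R)$, contrary to \eqref{eq:q-lower}. The Laurent expansion therefore shows that $|H'(w)|/|w|^n\to\gamma$ for some $\gamma>0$ and some integer $0\leq n\leq K-1$.

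Let $\ell_-(r)$ and $\ell_+(r)$ be the minimum and maximum of $|\chi-\chi(x)|$ on $\partial B_r(x)$. The set $\chi(B_r(x))$ lies between the disks of these radii centered at $\chi(x)$. By \eqref{eq:qs}, $\ell_+(r)\leq\ell_+(2r)\leq C\ell_-(r)$. Choose $c_0\in(0,\frac14)$ with $\eta_K(2c_0)\leq\frac12$. Using \eqref{eq:qs} with the origin as one of the points, we get
\[
 \ell_+(2c_0|x|)\leq\tfrac12|\chi(x)|\leq C\ell_+(c_0|x|).
\]
For large $|x|$, it follows that $|H'|$ is comparable to $\gamma|\chi(x)|^n$ on $\chi(B_{2c_0|x|}(x))$. By \eqref{eq:area},
\begin{equation}\label{eq:q-comparable}
 c\,q(x,r)\leq\gamma|\chi(x)|^n\,\frac{\ell_+(r)}r\leq Cq(x,r)\qquad(0<r\leq2c_0|x|).
\end{equation}
This proves (ii). Next, $\chi(B_{|x|})\subset B_{C|\chi(x)|}$ by \eqref{eq:qs}. For large $|x|$, \eqref{eq:area} and \eqref{eq:q-comparable} therefore give
\[
 q(0,|x|)\leq C\gamma|\chi(x)|^{n+1}/|x|\leq Cq(x,c_0|x|).
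\]
Together with \eqref{eq:q-lower}, this proves (i).

For (iii), we first show that
\begin{equation}\label{eq:length-area}
 s:=\log\frac{\ell_-(R)}{\ell_+(r)}\leq\frac1{2\pi}\int_{r<|y-x|<R}\frac{\dd y}{\rho^2|y-x|^2}.
\end{equation}
We may assume $s>0$. Let $U:=\log|\chi-\chi(x)|$ and $E:=\{\log\ell_+(r)<U<\log\ell_-(R)\}$. The set $E$ is contained in the annulus in \eqref{eq:length-area}. On almost every ray from $x$, the integral of $\one_E|\nabla U|$ is at least $s$. Thus
\[
 2\pi s\leq\int_E\frac{|\nabla U|}{|y-x|}\dd y
 \leq\Bigl(\int_E\rho^2|\nabla U|^2\Bigr)^{1/2}\Bigl(\int_E\frac{\dd y}{\rho^2|y-x|^2}\Bigr)^{1/2}.
\]
By \eqref{eq:dilatation} and a change of variables, $\int_E\rho^2|\nabla U|^2\leq2\pi s$. This proves \eqref{eq:length-area}.

Now $\rho^{-2}\leq1+K(1-\rho^2)$, and $\fint_{B_t(x)}(1-\rho^2)\leq\lambda$ for $t\in[r,R]$. Summing over dyadic annuli, we bound the right side of \eqref{eq:length-area} by $(1+C\lambda)\log(R/r)+C$. Hence $\ell_+(R)\leq C(R/r)^{1+C\lambda}\ell_+(r)$, and (iii) follows from \eqref{eq:q-comparable}.
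\end{proof}

\begin{proposition}\label{prop:gap}
For every $\varepsilon>0$ there is $\delta=\delta(m,\varepsilon)>0$ such that the following holds. If $S$ is bounded and $\liminf_{R\to\infty}\Xc(B_R,0)\geq\varepsilon$, then $\limsup_{|x|\to\infty}|u(x)|\leq1-\delta$.
\end{proposition}

\begin{proof}
Fix $\lambda>0$ such that
\[
 \lambda\leq\varepsilon_1,\qquad\lambda<\varepsilon/C_0,\qquad\theta^{-C_0\lambda}\leq\sqrt2 .
\]
Let $p\geq1$ be an integer and let $R_1\geq\theta^{-p}R_*$. Both will be chosen in terms of $m$ and $\lambda$ only. There is $\delta>0$, independent of $u$ and $x$, such that
\begin{equation}\label{eq:compactness}
 |u(x)|>1-\delta\quad\Longrightarrow\quad e_0\leq(2^{-p}\lambda)^2\ \text{ on }B_{R_1}(x).
\end{equation}
Indeed, any sequence of solutions with $|u_j(0)|\to1$ subconverges in $C^2_{\mathrm{loc}}$ to a solution of modulus one at the origin. That solution is constant, and $e_0\leq Ce(u)$.

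Suppose that $|u(x)|>1-\delta$ at a point so far out that Lemma~\ref{lem:qc} applies, $c_0|x|>R_1$, and $B_{2c_0|x|}(x)$ misses $S$. By \eqref{eq:compactness} and (i), there is a smallest $R$ with $\Xc(B_R(x),0)=\lambda$, and $R_1<R<c_0|x|$. Estimates \eqref{eq:cacc0} and (ii) give $\lambda\leq Cq(x,R)+C/R_1$. Taking $R_1\geq2C/\lambda$, we obtain
\begin{equation}\label{eq:top}
 q(x,R)\geq c\lambda .
\end{equation}

The field $k$ is a gradient on $B_R(x)$, so the defect vanishes on every smaller ball. Let $n$ be the first integer with $\theta^nR<R_*$; then $n>p$. Lemma~\ref{lem:iterate} with $a_0=0$ gives $X_i\leq2^{-i}\lambda$ and $|a_{i+1}-a_i|\leq C_*2^{-i}\lambda$. At the last radius, \eqref{eq:triangle} and \eqref{eq:compactness} yield $|a_n|\leq X_n+2^{-p}\lambda$. Hence $|a_p|\leq C2^{-p}\lambda$, and
\[
 q(x,\theta^pR)\leq X_p+|a_p|\leq C2^{-p}\lambda .
\]
By the minimality of $R$, we may apply (iii) with $r=\theta^pR$. With \eqref{eq:top}, this gives
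\[
 c\lambda\leq C_02^{p/2}q(x,\theta^pR)\leq C2^{-p/2}\lambda .
\]
The constants depend only on $m$, so this is impossible when $p$ is large enough.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:plane} and~\ref{thm:wave}}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
If the Lipschitz function $h$ lies in $L^2(\R^2)$, then it tends to zero at infinity, and \eqref{eq:one-point} holds.

Conversely, assume \eqref{eq:one-point}. If $|u|=1$ somewhere, then $u$ is constant and there is nothing to prove. Otherwise $\limsup_{|x|\to\infty}|u|=1$. Choose $0<m<\liminf_{|x|\to\infty}|u|$, so that $S$ is bounded. Proposition~\ref{prop:gap} forces $\liminf_{R\to\infty}\Xc(B_R,0)=0$. By Lemma~\ref{lem:truncation}, $\liminf_{R\to\infty}R^{-2}\Pc(R)=0$. Thus \eqref{eq:growth-hyp} holds, and Theorem~\ref{thm:growth} gives $\Pc(R)=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
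In case (a), choose $m$ and $b$ with $2/3<b<m^2<\liminf_{|x|\to\infty}|u|^2$. In case (b), keep $b=m^2/2$ and put $\delta(m):=\delta(m,\varepsilon_0)$. In both cases $S$ is bounded, and $k$ is curl-free outside a ball. We can therefore write $k=\nabla\phi+g$ on $\R^N$, with $\phi$ and $g$ smooth, in such a way that for large $|x|$
\[
 g(x)=0\quad\text{if }N\geq3,\qquad g(x)=d\,\frac{x^\perp}{|x|^2}\quad\text{if }N=2.
\]
Here $d$ is the degree of $u$ at infinity. Hence $\Dc(B_R)^2=O(R^{-N})$ if $N\geq3$ or $d=0$, and $\Dc(B_R)^2=O(R^{-2}\log R)$ otherwise.

The second hypothesis of Theorem~\ref{thm:phase} follows from Proposition~\ref{prop:blowdown} in case (a), and from Proposition~\ref{prop:gap} in case (b). We obtain $a$ with $|a|\leq\kappa<1/\sqrt3$ and
\begin{equation}\label{eq:ea-growth}
 \int_{B_R}e_a=\begin{cases}O(1)&\text{if }N\geq3\text{ or }d=0,\\ O(\log R)&\text{if }N=2\text{ and }d\neq0.\end{cases}
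\end{equation}
Outside $S$ we have $|\nabla(e^{-ia\cdot x}u)|^2+(1-|a|^2-|u|^2)^2\leq e_a$. This proves both integrability assertions in the first case of \eqref{eq:ea-growth}.

In the second case we show that $a=0$, by the computation behind the Kutta--Joukowski lift formula. Let $\nu$ be the outer normal to a large circle $\partial B_r$. Expanding \eqref{eq:polar-energy} gives $e(u)=c_a+A(a)\cdot\xi+O(e_a)$ with a constant $c_a$, because the terms linear in $\eta$ cancel. Hence
\begin{align*}
 T\nu&=(\rho^2k\cdot\nu)a-c_a\nu+(A(a)\cdot\nu)\xi-(A(a)\cdot\xi)\nu+O(e_a)\\
 &=(\rho^2k\cdot\nu)a-c_a\nu+(\xi\cdot\nu^\perp)A(a)^\perp+O(e_a).
\end{align*}
Both $T$ and $\rho^2k$ are divergence-free on $\R^2$, and $\int_{\partial B_r}\xi\cdot\nu^\perp=2\pi d$. Integration over the circle gives
\[
 2\pi|d|\,|A(a)|\leq C\int_{\partial B_r}e_a .
\]
By \eqref{eq:ea-growth}, the right side tends to zero along a sequence of radii. Thus $a=0$. Then $\Ec(R)=O(\log R)$, and \eqref{eq:wave-concl} follows from \eqref{eq:log-finite}.

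Since $|u|^2$ is Lipschitz, \eqref{eq:wave-concl} implies $|u|^2\to1-|a|^2$. Finally, if $\inf_{\R^N}|u|^2>2/3$, we may choose $m$ and $b>2/3$ so that $S$ is empty. Then $\Dc\equiv0$, and \eqref{eq:phase-concl} gives $e_a\equiv0$. Hence $u$ is a plane wave.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GP}]
Let $\gamma:=(1+c^2/4)^{-1/2}$. The function $u(x):=\gamma e^{ic\gamma x_1/2}v(\gamma x)$ solves \eqref{eq:GL}, and $|u|^2\to\gamma^2$ at infinity. The condition $c^2<2$ means that $\gamma^2>2/3$. Theorem~\ref{thm:wave} applies with $1-|a|^2=\gamma^2$, and \eqref{eq:wave-concl} is the assertion.
\end{proof}

\begin{remark}\label{rem:sharp}
The following solutions show that the hypotheses are sharp in the sense stated in the introduction.

Plane waves with small $a\neq0$ have constant modulus close to $1$, and $\Pc(R)=|a|^4|B_R|$. So the second conditions in \eqref{eq:one-point} and \eqref{eq:growth-hyp} cannot be relaxed by any fixed amount.

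The solution $\tanh(x_1/\sqrt2)$ satisfies those second conditions, but $\Pc(R)$ is of order $R^{N-1}$. So the first conditions cannot be dropped.

The planar degree-one vortex, viewed as a function on $\R^N$, satisfies \eqref{eq:growth-hyp}. For it, $\Pc(R)$ is of order $R^{N-2}$ and $\Ec(R)$ is of order $R^{N-2}\log R$. So the growth rates in Theorem~\ref{thm:growth} and Corollary~\ref{cor:liouville} are optimal.

Finally, for $0<s^2<1/3$ consider the Langer--Ambegaokar solution \cite{LA}
\[
 u_s(x)=e^{isx_1}\Bigl(\sqrt{1-3s^2}\,\tanh\Bigl(\sqrt{\tfrac{1-3s^2}2}\,x_1\Bigr)-i\sqrt2\,s\Bigr).
\]
It has $\inf|u_s|^2=\liminf_{|x|\to\infty}|u_s|^2=2s^2$ and $\limsup_{|x|\to\infty}|u_s|^2=1-s^2$, so its modulus has no limit at infinity. Letting $s^2\uparrow1/3$ shows that $2/3$ cannot be lowered in either place in Theorem~\ref{thm:wave}. Letting $s\to0$ shows that $\delta(m)$ must tend to zero with $m$.
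\end{remark}

\end{document}
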